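\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Depth Orders among Lines in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of lines in $\R^3$ is a stack if it can be ordered so that each line passes above all the later ones. Let $f(n)$ be the largest number such that any $n$ lines in general position contain a stack of that size. Answering a question of Erd\H{o}s, Hajnal and Pach, it was shown by Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir that $f(n)=\Omega(n^{1/6})$. A construction of Cooper and Wagner gives $f(n)=O(n^{0.565})$.

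We solve the problem, up to a constant factor, for lines that have a common line transversal: there the answer is of order $\sqrt n$. We then show that arbitrary lines behave differently by proving that $f(n)=O(n^{0.4762})$. The exact order of $f(n)$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about a Ramsey-type problem for lines in $\R^3$ viewed from above. We look for large subfamilies in which the above/below relation has no cycles.

A finite family $\F$ of lines in $\R^3$ is in \textit{general position} if its lines are pairwise disjoint, none is vertical, and the projections of any two of them to the $xy$-plane cross at a single point. A line $\ell\in\F$ passes \textit{above} $\ell'\in\F$ if $\ell$ is the higher of the two over this crossing point. This defines a tournament on $\F$.

A subfamily of $\F$ is a \textit{stack} if the tournament is transitive on it, and the resulting linear order is its \textit{depth order}. We denote by $f(n)$ the largest integer such that every family of $n$ lines in general position contains a stack with $f(n)$ lines. A \textit{line transversal} of $\F$ is a line that meets all of its members. We write $[m]=\{1,\dots,m\}$.

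We first recall what is known about stacks and depth cycles, and then set up coordinates. Our results are stated in Section \ref{sec:main}.

\subsection{Stacks and depth cycles}

Three lines can already form a cycle, and Pach and Tardos \cite{PT2000} used a recursive construction to show that $f(n)$ is sublinear. Erd\H{o}s, Hajnal and Pach \cite{EHP2000} asked whether $f(n)$ is at least a fixed power of $n$. This was confirmed by Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir.

\begin{theorem}[\cite{APPRS2005}]\label{thm:APPRS}
$f(n)=\Omega(n^{1/6})$.
\end{theorem}

The best upper bound that we know of is due to Cooper and Wagner.

\begin{theorem}[Cooper and Wagner, see \cite{APPRS2005}]\label{thm:CW}
$f(n)=O(n^{\log 3/\log 7})$, where $\log 3/\log 7=0.5645\ldots$
\end{theorem}

Cycles can also be removed by cutting the lines into pieces, a problem that comes from hidden surface removal. Chazelle et al.\ \cite{Chazelle1992} showed that $\Omega(n^{3/2})$ cuts may be needed, and Aronov and Sharir proved an almost matching bound.

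\begin{theorem}[\cite{AS2018}]\label{thm:AS}
Any $n$ lines in general position in $\R^3$ can be cut into $O(n^{3/2}\operatorname{polylog} n)$ pieces on which the above/below relation has no cycles.
\end{theorem}

\subsection{Homogeneous families}

To a point $p=(a,b,c,d)\in\R^4$ we associate the line
\[
\ell(p)=\{(x,\ ax+b,\ cx+d) : x\in\R\},
\]
and we put $Q(p)=ad-bc$. Let $p-q=(\Delta a,\Delta b,\Delta c,\Delta d)$ with $\Delta a\neq 0$. The projections of $\ell(p)$ and $\ell(q)$ cross at $x=-\Delta b/\Delta a$, and the difference of the heights there is $Q(p-q)/\Delta a$. Thus the lines are disjoint exactly when $Q(p-q)\ne0$, and
\begin{equation}\label{eq:above}
\ell(p)\text{ passes above }\ell(q)\iff \Delta a\cdot Q(p-q)>0 .
\end{equation}

We say that a set $G\subset\R^4$ is \textit{skew} if $Q(p-q)\neq0$ for all distinct $p,q\in G$. It is \textit{homogeneous} if, in addition, all these numbers have the same sign. Let $h(m)$ be the largest integer such that every skew set of $m$ points has a homogeneous subset with $h(m)$ points.

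After a rotation about the $z$-axis, every family in general position consists of lines of the form $\ell(p)$. By \eqref{eq:above}, a homogeneous subfamily is a stack, ordered by $a$ or by $-a$. Hence $h(n)\le f(n)$.

\section{Main results}\label{sec:main}

We improve Theorem \ref{thm:CW} and bring the exponent below $1/2$.

\begin{theorem}\label{thm:main}
Let $\alpha=\frac{\log 39}{3\log 13}=0.4761\ldots$ For every $n$ there is a family of $n$ lines in general position in $\R^3$ in which every stack has at most $8000\,n^{\alpha}$ lines.
\end{theorem}

The proof is given in Section \ref{sec:proofmain}. By Theorem \ref{thm:AS}, about $\sqrt n$ cuts per line are enough to destroy all the cycles. The same cannot be achieved by dividing the lines into about $\sqrt n$ classes.

\begin{coro}
There are families of $n$ lines in general position in $\R^3$ for which every partition into stacks has $\Omega(n^{0.523})$ parts.
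\end{coro}

The main step is a partial converse to the inequality $h(n)\le f(n)$. It turns a family without large homogeneous subfamilies into a family without large stacks.

\begin{theorem}\label{thm:transfer}
For every $m\ge 1$ we have $f(m^3)\le 205\,m\,h(m)$.
\end{theorem}

This is proved in Section \ref{sec:transfer}. The construction is a perturbation of a family with a line transversal. For such families the problem has a sharp answer, which also shows that the perturbation is necessary.

\begin{theorem}\label{thm:transversal}
For families of $n$ lines in general position that have a line transversal, the following holds:
\begin{enumerate}[\qquad (a)]
\item every such family contains a stack with at least $\sqrt{n-1}$ lines, and
\item there is such a family in which every stack has at most $2\lceil\sqrt n\,\rceil-1$ lines.
\end{enumerate}
\end{theorem}

We start with this theorem, in Section \ref{sec:transversal}.

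\section{Proof of Theorem \ref{thm:transversal}}\label{sec:transversal}

The lines $\ell(a,b,c,0)$ meet the $y$-axis. For two of them, \eqref{eq:above} becomes
\begin{equation}\label{eq:parity}
\ell(p)\text{ passes above }\ell(q)\iff \Delta a\,\Delta b\,\Delta c<0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:transversal}]
For part (a), let $T$ be the transversal. If $T$ is vertical, then the whole family is a stack, ordered by the heights at which the lines meet $T$.

Otherwise, we apply an affine map that preserves the upward direction and sends $T$ to the $y$-axis. At most one of the lines lies in the plane $x=0$, and the others have the form $\ell(a,b,c,0)$. By general position, no two of these agree in $a$, in $b$ or in $c$. By the Erd\H{o}s--Szekeres theorem on monotone subsequences \cite{ES1935}, there are at least $\sqrt{n-1}$ of them on which $\Delta a\,\Delta b$ has constant sign. By \eqref{eq:parity} they form a stack, ordered by $c$ or by $-c$.

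For part (b), let $k=\lceil\sqrt n\,\rceil$ and take any $n$ of the lines
\[
\ell\left(r+\tfrac sk,\ r-\tfrac sk,\ s+\tfrac rk,\ 0\right),\qquad (r,s)\in[k]^2 .
\]
Of two lines with different $r$, the one with smaller $c$ is above. Of two lines with the same $r$, the one with larger $c$ is above. Hence two lines with the same $r$ form a cycle with any line that has a different $r$ and lies between them in $c$.

List the lines of a stack by increasing $c$. The lines with a given value of $r$ appear consecutively, so $r$ changes in at most $k-1$ steps. The value of $s$ never decreases, and it increases in every step where $r$ does not change. Therefore there are at most $2k-2$ steps.
\end{proof}

\section{Proof of Theorem \ref{thm:transfer}}\label{sec:transfer}

We need to understand the transitive subsets of a tournament given by \eqref{eq:parity}. For this we use a theorem of Gallai.

\begin{theorem}[\cite{Gallai1967}, see also \cite{GS2004}]\label{thm:Gallai}
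Suppose that the edges of a complete graph with at least two vertices are colored so that no triangle has three different colors. Then the vertices can be partitioned into at least two non-empty parts so that at most two colors appear on the edges joining different parts.
\end{theorem}

\begin{lemma}\label{lem:blocks}
Let $Y$ be a finite set with $|Y|\ge2$ and let $a,b,c\colon Y\to\R$ be injective. Suppose that the tournament on $Y$ given by the sign of $\Delta a\,\Delta b\,\Delta c$ has no cyclic triangle. Then $Y$ can be partitioned into at least two non-empty blocks so that:
\begin{enumerate}[\qquad 1.]
\item each block is an interval in each of the three orders defined by $a$, $b$ and $c$, and
\item two of these orders arrange the blocks in the same way or in opposite ways.
\end{enumerate}
\end{lemma}

\begin{proof}
We color each pair in $Y$ with $(\sgn\Delta a\Delta b,\ \sgn\Delta a\Delta c)$. Suppose that a triangle $u,v,w$ with $a(u)<a(v)<a(w)$ has three different colors. If the colors of $uv$ and $vw$ agreed in some entry, then the color of $uw$ would agree with them in that entry, and only two colors would be available. So they differ in both entries. It follows that the product of the entries, which is $\sgn\Delta b\Delta c$, takes one value on $uv$ and $vw$ and the opposite value on $uw$. Then the triangle is cyclic, a contradiction.

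We may therefore apply Theorem \ref{thm:Gallai}. Any two colors agree in the first entry, in the second entry, or in the product of the entries. Hence one of $\Delta a\Delta b$, $\Delta a\Delta c$ and $\Delta b\Delta c$ has constant sign on the pairs that join different parts. The statement is not affected by permuting $a,b,c$ or changing their signs, so we may assume that $\Delta a\Delta b>0$ on all these pairs.

Let $H$ be the graph on $Y$ formed by the pairs with $\Delta a\Delta b<0$. It is disconnected, and we take its components as the blocks.

Let $uv$ be an edge of $H$ and let $w$ belong to another component. If $w$ were between $u$ and $v$ in $a$ or in $b$, then $a$ and $b$ would order $u,w,v$ in the same way, which is impossible. If $w$ were between them in $c$, then the triangle would be cyclic, because $\Delta a\Delta b\Delta c$ has the sign of $\Delta c$ on $uw$ and $wv$ and the opposite sign on $uv$. Thus $w$ is not between the ends of any edge of that component, in any of the three orders. By connectivity, the component is an interval in all three. Finally, $a$ and $b$ agree on pairs from different components.
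\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $h=h(m)$ and let $G\subset\R^4$ be a skew set of $m$ points with no homogeneous subset larger than $h$.

We first normalize $G$. Regard its points as matrices $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, so that $Q=\det$. Choose $x,y\in\R^2$ for which the numbers $x^{T}My$, with $M\in G$, are distinct. Take matrices $U$ and $V$ with positive determinant such that both rows of $U$ are very close to $x^T$ and both columns of $V$ are very close to $y$. The map $M\mapsto UMV$ multiplies $Q$ by a positive constant, and all the entries of $UMV$ are close to $x^TMy$. Hence we may assume that $G=\{g_1,\dots,g_m\}$, where every coordinate of $g_r=(a_r,b_r,c_r,d_r)$ is strictly increasing in $r$.

For $u=(i,j,k)\in[m]^3$ and a small $\eps>0$, define $p(u)=(a(u),b(u),c(u),d(u))$ by
\begin{align*}
a(u)&=a_i+\eps a_k+\eps^2a_j, & b(u)&=b_j+\eps b_i+\eps^3b_k,\\
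c(u)&=c_k+\eps c_i+\eps^4c_j, & d(u)&=\eps^2(d_i+d_j+d_k).
\end{align*}
An \textit{$i$-row} is a subset of $[m]^3$ obtained by fixing $j$ and $k$, and an \textit{$i$-slice} is one obtained by fixing $i$. Rows and slices for $j$ and $k$ are defined in the same way. If $\eps$ is small enough, the following properties hold.
\begin{enumerate}[\qquad (P1)]
\item The functions $a$, $b$ and $c$ order $[m]^3$ lexicographically by $(i,k,j)$, by $(j,i,k)$ and by $(k,i,j)$, respectively.
\item If $u\ne v$ are the elements in positions $r$ and $s$ of a common row, then $Q(p(u)-p(v))$ has the sign of $Q(g_r-g_s)$.
\item If $u$ and $v$ are not in a common row, then their lines are disjoint and satisfy \eqref{eq:parity}.
\end{enumerate}
Property (P1) is immediate. In (P2), the quotient of the two numbers is $\eps^2$ for an $i$-row, $\eps^4$ for a $j$-row and $\eps^3$ for a $k$-row. In (P3), the triples $u$ and $v$ differ in at least two indices. If they differ in both $j$ and $k$, then $|\Delta b\Delta c|$ has order $1$. Otherwise they differ in $i$ and in exactly one of $j$ and $k$, and $|\Delta b\Delta c|$ has order $\eps$. In both cases $|\Delta a\Delta d|=O(\eps^2)$, so $Q(p(u)-p(v))$ has the sign of $-\Delta b\Delta c$.

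In particular, the $m^3$ lines $\ell(p(u))$ are in general position. Let $X\subset[m]^3$ be the index set of a stack. We will show that $X$ is covered by few rows, and then that these rows carry few elements of $X$.

\begin{lemma}\label{lem:rows}
If no two elements of $Y\subset X$ are in a common row, then $|Y|\le 33m$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:rows}]
Let $B(Y)$ be the smallest axis-parallel box that contains $Y$, and let $s(Y)$ be the sum of its three side lengths. Let $N(Y)$ be the number of elements of $Y$ that are not corners of $B(Y)$. The corners are covered by four rows, so $|Y|\le N(Y)+4$. Since $s(Y)\le 3(m-1)$, it is enough to prove that
\[
N(Y)\le 11\,(s(Y)-1)\qquad\text{whenever }|Y|\ge2 .
\]

We use induction on $|Y|$. By (P3), Lemma \ref{lem:blocks} applies to $Y$. Let $Y_1,\dots,Y_r$ be the blocks with more than one element, and put
\[
\gamma=s(Y)-s(Y_1)-\dots-s(Y_r).
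\]
The orders $a,b,c$ refine the orders given by $i,j,k$, and the blocks are intervals in all of them. Hence $\gamma$ is the sum, over the three orders, of the jumps of the corresponding index between consecutive blocks. In particular $\gamma\ge0$.

List the blocks in the arrangement shared by two of the orders. Two consecutive singletons in this list differ in one of the two corresponding indices, since they are not in a common row. So each such pair contributes at least $1$ to $\gamma$. The singletons form at most $r+1$ strings in the list, and therefore there are at most $\gamma+r+1$ of them.

If $\gamma+r\ge2$, the induction hypothesis gives
\begin{align*}
N(Y)\le|Y|&\le\sum_{e=1}^r\bigl(11(s(Y_e)-1)+4\bigr)+\gamma+r+1\\
&=11s(Y)-10\gamma-6r+1\le 11(s(Y)-1).
\end{align*}
If $r=0$, then $\gamma=s(Y)\ge2$, so the only remaining case is $r=1$ and $\gamma=0$. Here $B(Y)=B(Y_1)$. Each singleton comes before or after all of $Y_1$ in each of the three orders, so it is a corner of this box. Thus $N(Y)=N(Y_1)$ and $s(Y)=s(Y_1)$, and we conclude by induction.
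\end{proof}

Let $t$ be one of the indices $i,j,k$ and let $R$ be a $t$-row. We say that $w\in[m]^3$ is \textit{transverse} to $R$ in the following cases:
\begin{itemize}
\item $t=i$, and $w$ differs from the elements of $R$ in both $j$ and $k$;
\item $t=k$, and $w$ differs from the elements of $R$ in $i$;
\item $t=j$, and $w\notin R$.
\end{itemize}
An element $u\in X\cap R$ is \textit{$t$-marked} if the $t$-slice through $u$ contains an element of $X$ that is transverse to $R$.

\begin{lemma}\label{lem:marked}
Every $t$-row contains at most $2h$ elements that are $t$-marked.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:marked}]
Let $w\in X$ be transverse to the $t$-row $R$, and let $u\in R$ satisfy $t(u)\neq t(w)$. Then $u$ and $w$ are not in a common row. By (P1), one of their differences $\Delta a,\Delta b,\Delta c$ has the sign of $t(u)-t(w)$. The other two lexicographic comparisons are decided before the index $t$ is reached, so their signs do not depend on $u$. By (P3), in the depth order of $X$ the element $w$ separates the elements of $X\cap R$ with $t<t(w)$ from those with $t>t(w)$.

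Let $u_1,\dots,u_L$ be the $t$-marked elements of $R$, listed by increasing $t$. We may assume that $L\ge3$. Let $L'$ be the largest odd number with $L'\le L$. For each even $e<L'$, choose $w_e\in X$ transverse to $R$ with $t(w_e)=t(u_e)$. In the depth order, $u_1$ and $u_{e-1}$ lie on one side of $w_e$, while $u_{e+1}$ and $u_{L'}$ lie on the other. Hence $u_{e-1}$ is above $u_{e+1}$ if and only if $u_1$ is above $u_{L'}$.

This shows that $u_1,u_3,\dots,u_{L'}$ is monotone in the depth order. Since $a$ increases along this sequence, \eqref{eq:above} implies that $Q(p(u)-p(v))$ has the same sign for all of its pairs. By (P2), the sequence corresponds to a homogeneous subset of $G$. Therefore $\lceil L/2\rceil\le h$.
\end{proof}

Choose a maximal set $Y\subset X$ with no two elements in a common row. The rows through the elements of $Y$ cover $X$, and by Lemma \ref{lem:rows} there are at most $99m$ of them. We add some more rows to this collection.

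If an $i$-slice contains an element $u\in X$ that is not $i$-marked, then the $j$-row and the $k$-row through $u$ cover all the elements of $X$ in that slice. We add one such pair of rows for each of these slices. If a $k$-slice contains an element $u\in X$ that is not $k$-marked, then the $j$-row through $u$ covers all the elements of $X$ in that slice. We add this row as well. The resulting collection $\mathcal R$ has at most $102m$ rows.

By Lemma \ref{lem:marked}, at most $204mh$ elements of $X$ are, for some $t$, both $t$-marked and contained in a $t$-row of $\mathcal R$. Let $u$ be any other element of $X$. It lies in some row of $\mathcal R$. If it lies in an $i$-row of $\mathcal R$, then it is not $i$-marked, so it also lies in a $j$-row or a $k$-row of $\mathcal R$. If it lies in a $k$-row of $\mathcal R$, then it is not $k$-marked, so it also lies in a $j$-row of $\mathcal R$. In every case $u$ lies in a $j$-row of $\mathcal R$, and so it is not $j$-marked. This means that $u$ is the only element of $X$ in its $j$-slice.

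There are at most $m$ such elements. We conclude that $|X|\le 204mh+m\le 205mh$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

It remains to find skew sets whose homogeneous subsets are much smaller than the square root of their size. We start with $13$ points and repeatedly replace each point by a small copy of the configuration. This kind of substitution is standard in geometric Ramsey theory, see \cite{LMPT1994,PT2000}.

\begin{lemma}\label{lem:13}
For every $t\ge0$ we have $h(13^t)\le3^t$.
\end{lemma}

\begin{proof}
The form $Q$ has signature $(2,2)$, so we may identify $\R^4$ linearly with $\mathbb C^2$ in such a way that $Q(z,w)=|z|^2-|w|^2$. Let $\zeta=\exp(2\pi\sqrt{-1}/13)$ and put $q_r=(\zeta^r,\zeta^{5r})$ for $r\in\Z_{13}$. If $e=r-s$, then
\[
Q(q_r-q_s)=4\sin^2\frac{\pi e}{13}-4\sin^2\frac{5\pi e}{13}.
\]
Multiplication by $5$ sends $1,2,3,4,5,6$ to $5,-3,2,-6,-1,4$ modulo $13$. Hence this number is negative for $e\in\{\pm1,\pm2,\pm4\}$ and positive for $e\in\{\pm3,\pm5,\pm6\}$. Moreover, multiplication by $5$ is an isomorphism between the graph of negative pairs and the graph of positive pairs.

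In the graph of negative pairs, the neighbors of $0$ induce the $4$-cycle $1,2,-2,-1$ together with the two edges $\{2,4\}$ and $\{-2,-4\}$. There is no triangle among them. Since both graphs are invariant under translations, neither contains a complete graph on four vertices. So every homogeneous subset of $\{q_r\}$ has at most $3$ points.

For $t\geq1$ and a small $\eta>0$, consider the $13^t$ points
\[
q_{r_1}+\eta\, q_{r_2}+\dots+\eta^{t-1}q_{r_t},\qquad (r_1,\dots,r_t)\in\Z_{13}^{\,t}.
\]
If two index sequences first differ in position $l$, where their entries are $r_l$ and $s_l$, then $Q$ has on the difference of the two points the sign of $Q(q_{r_l}-q_{s_l})$. So the set is skew, and within a homogeneous subset each initial segment of indices can be continued in at most $3$ ways. Such a subset has at most $3^t$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t\geq0$ be the smallest integer with $13^{3t}\ge n$. Then $39^{t-1}=(13^{3(t-1)})^{\alpha}<n^{\alpha}$. Since $f$ is non-decreasing, Theorem \ref{thm:transfer} and Lemma \ref{lem:13} give
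\[
f(n)\le f(13^{3t})\le205\cdot13^t\cdot3^t<205\cdot39\,n^{\alpha}<8000\,n^{\alpha}.\qedhere
\]
\end{proof}

\section{Conclusions and future work}

Theorem \ref{thm:transversal} determines the order of the largest guaranteed stack for lines with a line transversal, and Theorem \ref{thm:main} shows that this order is not correct in general. We have not determined the order of $f(n)$. The exponent is now known to lie between $1/6$ and $0.4762$, and we do not expect either value to be optimal.

Any bound $h(m)=O(m^{\beta})$ gives $f(n)=O(n^{(1+\beta)/3})$ by Theorem \ref{thm:transfer}, so a better starting configuration in Lemma \ref{lem:13} would improve Theorem \ref{thm:main}. For example, is there a skew set of $14$ points with no homogeneous subset of size $4$? This method cannot go below the exponent $1/3$, and it would be interesting to know whether $f(n)=\Omega(n^{1/3})$.

\end{document}
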